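# On the maximal singularity index of oscillatory integrals in generic families

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $\beta_l(n)$ be the largest singularity index which cannot be removed from $l$-parameter families of oscillatory integrals in $n$ variables. We solve Arnold's problem of finding the asymptotic behaviour of $\beta_l(n)$ for fixed $n$, and we determine the exact value for a set of $l$ of positive lower density.

## 0 Definitions and the problem

Throughout, $n\ge 2$ is fixed. Implied constants may depend on $n$.

### 0.1 The singularity index

Let $x_0\in\mathbb R^n$ be a critical point of a smooth real function $f$, and put

$$I(\tau):=\int_{\mathbb R^n}e^{i\tau f(x)}\varphi(x)\,dx .$$

We write $\alpha(f,x_0)$ for the supremum of all $\alpha$ such that $I(\tau)=O(|\tau|^{-\alpha})$ for all smooth $\varphi$ supported in a sufficiently small neighborhood of $x_0$. The *singularity index* is $n/2-\alpha(f,x_0)$. It is zero at a Morse point.

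Degenerate critical points become unavoidable when the phase depends on parameters. Give $C^\infty(\mathbb R^n\times\mathbb R^l)$ the Whitney topology, for which it is a Baire space. Then $\beta_l(n)$ is the infimum of the numbers $b$ with the following property: for $F$ in a residual set, all critical points of all functions $F(\cdot,y)$, $y\in\mathbb R^l$, have index $\le b$.

These numbers were introduced by V.I. Arnold ([Ar 1], [Ar 2]). They measure the greatest intensity on a generic caustic. For $l\le 10$ they are tabulated in [AGV, §6.1], on the basis of the classification of critical points. Arnold posed the problem of their behaviour as $l\to\infty$, both for fixed and for unrestricted $n$ (cf. [Ar 3]). Our subject is the case of fixed $n$.

It is convenient to invert the function $l\mapsto\beta_l(n)$. For real $m>n$ we put

$$\Lambda(m):=\min\Big\{l\ \Big|\ \beta_l(n)\ge \frac n2-\frac nm\Big\}.$$

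### 0.2 The log canonical threshold

Let $K$ be an algebraically closed field of characteristic zero, and $\mathfrak m=(x_1,\dots,x_n)\subseteq K[x]$. A *divisorial valuation* is a positive multiple $v=c\cdot\operatorname{ord}_E$, where $E$ is a prime divisor on a smooth variety $Y$ with a birational morphism $\pi:Y\to\mathbb A^n_K$. Its log discrepancy is $A(v):=c\,(1+\operatorname{ord}_E\operatorname{Jac}\pi)$. For a non-zero ideal or polynomial $\mathfrak a$ in $\mathfrak m$,

$$\operatorname{lct}(\mathfrak a):=\min_v A(v)/v(\mathfrak a),$$

where the center of $v$ is required to contain the origin. A valuation attaining the minimum is said to *compute* the threshold. We use two standard consequences of resolution of singularities.

(i) In an algebraic family of polynomials, $\operatorname{lct}$ takes finitely many values, on constructible sets. Over an irreducible base, its value at the geometric generic point is its value at a general closed point (cf. [Laz, 9.5.D]).

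(ii) If $f\in\mathfrak m^2$ is a non-zero real polynomial, then $\alpha(f,0)\ge\operatorname{lct}(f)$. Indeed, the exponents of $\tau$ in the expansion of $I(\tau)$ have the form $-(A(\operatorname{ord}_E)+j)/\operatorname{ord}_E f$, $j\in\mathbb N$, with $E$ on a resolution defined over $\mathbb R$ ([Va 1], [AGV, ch. 7]).

### 0.3 Weights and lattice points

For $a\in\mathbb R_{>0}^n$ we write $|a|=\sum a_i$ and

$$N_a(\lambda):=\#\{u\in\mathbb N^n\mid \langle a,u\rangle<\lambda\},\qquad L(m):=\min_{|a|=n}N_a(m),$$

$$C_n(m):=\frac{m(m+1)\cdots(m+n-1)}{n!}.$$

For an integer $m\geq 0$, $C_n(m)$ is the number of monomials of degree $<m$. The choice $a=(1,\dots,1)$ gives $L(m)\le C_n(\lceil m\rceil)$.

Let $\sigma$ be the uniform probability measure on the simplex $\Delta=\{x\in\mathbb R^n_{\ge0}\mid\sum x_i=1\}$. We define a function of period 1 by

$$\Psi_n(m):=\inf_{z_1+\dots+z_n=0}\Psi(m,z),\qquad \Psi(m,z):=\int_\Delta\lceil m+\langle z,x\rangle\rceil\,d\sigma(x)-m .$$

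### 0.4 Results and method

*We prove that an ordinary point of large multiplicity has the largest singularity index for its codimension.* More precisely, for every integer $m\ge 35n$,

(0-1) $$\beta_l(n)=\frac n2-\frac nm\qquad\text{for }l=\binom{m+n-1}{n}-n-1 .$$

This answers Arnold's question for fixed $n$ (Th. 3.2):

(0-2) $$\beta_l(n)=\frac n2-\frac{n}{(n!\,l)^{1/n}}+O(l^{-2/n}).$$

Th. 3.4 gives more. The difference $\Lambda(m)-L(m)$ is bounded, so that a lattice point problem determines the whole sequence $\beta_l(n)$ up to a bounded shift of $l$. Moreover $\Lambda(m)$ has a second asymptotic term, with the periodic coefficient $\Psi_n(m)$.

For $m=3$, formula (0-1) corresponds to Arnold's conjecture on cubic forms ([AGV, §6.1]). That conjecture belongs to the case of unrestricted $n$ and is not treated here. We make no claim about (0-1) for $m<35n$.

The lower bound for $\beta_l(n)$ in section 1 is a positivity argument of the kind used by A.N. Varchenko for remote Newton polyhedra [Va 1]. For the upper bound we must estimate the codimension of the set of all germs with small threshold, including those which are degenerate for their Newton polyhedron.

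The closest earlier results known to us are the following. De Fernex, Ein and Mustață [dFEM] proved that an $\mathfrak m$-primary ideal with threshold $c$ has colength at least $n^n/(n!\,c^n)$. This concerns a single ideal, whereas our set is a union of valuation ideals which move in families. Varchenko [Va 2] bounded the codimension of a $\mu$-constant stratum in terms of the spectrum. Finally, our estimate for derivatives, Lemma 2.1 (4), is related to the inclusion of the Jacobian ideal in the multiplier ideals of exponent $<1$ in [ELSV].

In section 2 we attach $n$ weights to an arbitrary divisorial valuation centered at the origin. They control both the number of conditions which the valuation imposes and the effect of moving it. The resulting lattice point problems are solved in the appendices. Birkar's theorem on complements is used only for the boundedness of $\Lambda-L$ and its consequences.

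## 1 Critical points which cannot be removed

**Lemma 1.1:** Let $w\in\mathbb R_{>0}^n$, $|w|<1$, and let $f$ be smooth and real near $0$. Suppose $\partial^uf(0)=0$ for all $u\ne0$ with $\langle w,u\rangle<1$. Then $0$ is a critical point and $\alpha(f,0)\le|w|$.

Proof: The point is critical because all $w_i<1$. We may assume $f(0)=0$. By Taylor's formula, $|f|=O(\varepsilon)$ on the box $\{|x_i|\le\varepsilon^{w_i}\}$. Take $\varphi\ge0$ with small support and $\varphi=1$ near $0$. Then, with some $c>0$ and for small $\varepsilon$,

$$c\,\varepsilon^{|w|}\le\int e^{-f^2/2\varepsilon^2}\varphi\,dx=\frac{\varepsilon}{\sqrt{2\pi}}\int_{\mathbb R}I(\tau)\,e^{-\varepsilon^2\tau^2/2}\,d\tau .$$

If $I(\tau)=O(|\tau|^{-\alpha})$ with $|w|<\alpha<1$, the right-hand side is $O(\varepsilon^\alpha)$, which is impossible.

**Proposition 1.2:** If $m>n$ and $l+n+1\ge L(m)$, then $\beta_l(n)\ge n/2-n/m$.

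Proof: Choose $a$ with $|a|=n$ and $N_a(m)=L(m)$. Put $w:=a/m$ and $k_i:=\lceil1/w_i\rceil\ge2$. The set

$$U:=\{u\in\mathbb N^n\mid u\ne0,\ \langle w,u\rangle<1\}$$

has $L(m)-1$ elements. It contains the $n$ points $(k_i-1)e_i$ and none of the points $k_ie_i$. Let $U'$ be the complement in $U$ of the former $n$ points, so that $\#U'\le l$. Consider

$$F(x,y):=\sum_ix_i^{k_i}+\sum_{u\in U'}y_ux^u .$$

Any further parameters are set equal to zero in what follows. The map

$$\mathbb R^n\times\mathbb R^{U'}\to\mathbb R^U,\qquad(x,y)\mapsto(\partial_x^uF(x,y))_{u\in U},$$

vanishes at the origin. The components of its linear part are $k_i!\,x_i$ and $u!\,y_u$, so it is a local diffeomorphism. Hence the corresponding map for every family sufficiently near $F$ has a zero, and Lemma 1.1 applies there. A non-empty open set meets every residual set, and the assertion follows.

## 2 The codimension of the set of germs with small threshold

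### 2.1 The weights of a divisorial valuation

Let $v=c\cdot\operatorname{ord}_E$ be a divisorial valuation of $K(x)$ whose center is the origin, and let $\mathcal O_v$ be its valuation ring. We call a derivation $\xi$ of the field $K(x)$, not necessarily $K$-linear, *logarithmic* if $v(\xi g)\ge v(g)$ for all $g$. These derivations form an $\mathcal O_v$-module.

Choose local coordinates $y_1,\dots,y_n\in K(x)$ on $Y$ at a general closed point of $E$, with $E=(y_1)$. A derivation which preserves $K[y]$ also preserves $\mathcal O_v$, because $\mathcal O_v$ is a localization of an étale $K[y]$-algebra. If in addition $\xi y_1\in y_1\mathcal O_v$, it is logarithmic. This applies to

- the derivations $\theta_j:=y_j\,\partial/\partial y_j$;
- the unique extension $\widetilde\partial$ of a derivation $\partial$ of $K$ with $\widetilde\partial y_j=0$ for all $j$.

Since $y_2,\dots,y_n$ are units of $\mathcal O_v$, we have

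(2-1) $$A(v)=v\big(\det(\theta_jx_i)\big).$$

For $g\in K[x]$ we denote by $\partial g$ the polynomial obtained by applying $\partial$ to the coefficients.

**Lemma 2.1:** After a permutation of the $x_i$, there are numbers $0<w_1\le\dots\le w_n$ with $|w|=A(v)$ and the following properties.

(1) $w_1=\min_iv(x_i)$.

(2) $v(\partial g/\partial x_i)\ge v(g)-w_n$ for all $g\in K[x]$ and all $i$.

(3) Every non-zero $g\in K[x]$ contains a monomial $x^u$ with $\langle w,u\rangle\ge v(g)$.

(4) $v(\partial g)\ge v(g)-(w_n-w_1)$ for all $g\in K[x]$ and all derivations $\partial$ of $K$.

Proof: We apply Gaussian elimination to the matrix $(\theta_jx_i)$, with rows indexed by $j$. At each step the pivot is an entry of least value in the remaining block. The row operations then have coefficients in $\mathcal O_v$, and the least value in the block does not decrease. After a permutation of the $x_i$ we obtain $K$-linear logarithmic derivations $\xi_1,\dots,\xi_n$ with

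$$\xi_jx_i=0\quad(i<j),\qquad v(\xi_jx_i)\ge v(\xi_jx_j)=:w_j\quad(i\ge j),$$

and $w_1\le\dots\le w_n$. By (2-1), $|w|=A(v)$.

(1): By construction $w_1=\min_{i,j}v(\theta_jx_i)$. We have $v(\theta_jx_i)\ge v(x_i)$. Equality holds for $j=1$, because $x_i$ is a unit times a positive power of $y_1$.

(2): Put

$$D_j:=\frac{\xi_j}{\xi_jx_j}=\frac{\partial}{\partial x_j}+\sum_{i>j}e_{ji}\frac{\partial}{\partial x_i},\qquad e_{ji}\in\mathcal O_v .$$

Then $v(D_jg)\ge v(g)-w_j$. Inverting the unitriangular matrix, we see that each $\partial/\partial x_i$ is an $\mathcal O_v$-linear combination of the $D_j$.

(3): On $K[x_1,\dots,x_j]$ the derivation $D_j$ equals $\partial/\partial x_j$. Let $u_n$ be the degree of $g$ in $x_n$. Then $(\partial/\partial x_n)^{u_n}g$ is a non-zero element of $K[x_1,\dots,x_{n-1}]$ of value $\ge v(g)-u_nw_n$. We treat it in the same way with respect to $x_{n-1}$, and so on. The process ends with a non-zero constant $(\partial/\partial x)^ug$. Thus $x^u$ occurs in $g$, and $0\ge v(g)-\langle w,u\rangle$.

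(4): By the chain rule,

$$\partial g=\widetilde\partial g-\sum_i\widetilde\partial(x_i)\,\frac{\partial g}{\partial x_i}.$$

As $\widetilde\partial$ is logarithmic, the claim follows from (1) and (2).

### 2.2 Tangent vectors

Let $\mathcal P_k$ be the space of complex polynomials of degree $\le k$. For $f\in\mathfrak m^2$ let $J_f$ be the Jacobian ideal and $\mu(f)$ the Milnor number at $0$. By Nakayama's lemma, $\mu(f)<k$ is equivalent to the open condition

$$\dim\mathbb C[x]/(J_f+\mathfrak m^k)<k,$$

and it implies $\mathfrak m^{k-1}\subseteq J_f$ in the local ring at $0$. For real $m>n$ we define the constructible sets

$$S_k:=\{f\in\mathcal P_k\cap\mathfrak m^2\mid\mu(f)<k\},\qquad Z_k(m):=\{f\in S_k\mid\operatorname{lct}(f)\le n/m\}.$$

Codimensions refer to $\mathcal P_k$, and the empty set has infinite codimension.

Let $Z\subseteq Z_k(m)$ be an irreducible locally closed subvariety. Let $K$ be an algebraic closure of $\mathbb C(Z)$ and $f\in K[x]$ the generic member of $Z$. Then $\mu(f)<k$ and $\operatorname{lct}(f)\le n/m<1$.

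Choose a divisorial valuation $v$ computing $\operatorname{lct}(f)$, normalized by $v(f)=1$. Its center is the origin. Otherwise the divisor $(f)$ would be smooth at the generic point of the center, which gives $A(v)\ge v(f)$. With the weights $w$ of Lemma 2.1 we put

(2-2) $$m':=\frac n{|w|}\ge m,\qquad a:=m'w,\qquad\delta:=a_n-a_1 .$$

Thus $|a|=n$. From $\mathfrak m^{k-1}\subseteq J_f$ and Lemma 2.1 (1), (2) we get

(2-3) $$(k-1)w_1\ge1-w_n .$$

**Proposition 2.2:** $\operatorname{codim}Z\ge N_a(m-\delta)$.

Proof: The $K$-vector space $\operatorname{Der}_{\mathbb C}(K)$ has dimension $\dim Z$. The $K$-linear map

$$\operatorname{Der}_{\mathbb C}(K)\to\mathcal P_k\otimes K,\qquad\partial\mapsto\partial f,$$

is injective, because the coefficients of $f$ generate $\mathbb C(Z)$. Let $T$ be its image and $\lambda:=1-w_n+w_1$. By Lemma 2.1 (4), all elements of $T$ have value $\ge\lambda$.

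Let $V$ be the $K$-span of the monomials $x^u$ with $\langle w,u\rangle<\lambda$. By Lemma 2.1 (3), $T\cap V=0$. By (2-3), $kw_1\ge\lambda$, so that $V\subseteq\mathcal P_k\otimes K$. Therefore

$$\operatorname{codim}Z\ge\dim V=N_w(\lambda)=N_a(m'-\delta)\ge N_a(m-\delta).$$

The shift $\delta$ accounts for the motion of $v$. By Prop. A.1.5, it is outweighed by the additional lattice points which unequal weights produce. We obtain:

**Corollary 2.3:** For real $m\ge35n$ and all $k$ we have $\operatorname{codim}Z_k(m)\ge C_n(m)$.

### 2.3 Bounding the moduli of the valuation

We now show that a suitable $v$ depends on a bounded number of parameters, provided that its weights are comparable. The method of combining bounded complements with truncation is due to C. Xu [Xu]. We need three known facts, valid over $K$.

(a) The threshold of an $\mathfrak m$-primary ideal is computed by some Kollár component over the origin ([LX, prop. 2.10], [Xu, §2.2]).

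(b) There is an integer $r=r(n)>0$ with the following property. For each Kollár component $E$ over the origin there is $h\in K[x]$ with $\operatorname{lct}(h)=1/r$, computed by $E$. This is Birkar's theorem [Bir, th. 1.8], in the form given in [Xu, §2.4].

(c) A divisorial valuation computing the threshold of an $\mathfrak m$-primary ideal is monomial on any log resolution of this ideal. Hence it is obtained from that resolution by blowing up strata ([Xu, §2.2]).

Kollár components are particular divisors with center at the origin. Nothing about them is used beyond (a) and (b).

**Proposition 2.4:** There is a constant $B=B(n)$ such that $\operatorname{codim}Z_k(m)\ge L(m)-B$ for all $m>n$ and all $k$.

Proof: Since $L$ is non-decreasing, we may assume that $m$ is large. Let $Z$, $K$, $f$ be as in section 2.2.

The threshold of $f$ is computed by a valuation centered at the origin. So for large $q$ the ideal $(f)+\mathfrak m^q$ has the same threshold as $f$, and every valuation computing its threshold also computes that of $f$. By (a) and (b) we can therefore choose $v$ in section 2.2 together with a polynomial $h$ such that

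$$\operatorname{lct}(h)=1/r,\qquad v(h)=rA(v).$$

If $w_n>\frac54w_1$, then Prop. 2.2 and Prop. A.1.5 give, for large $m$,

$$\operatorname{codim}Z\ge(1+10^{-4})\,C_n(m)\ge C_n(m+1)\ge L(m).$$

Suppose now $w_n\le\frac54w_1$. Then $A(v)\le2nw_1$. Put

$$d:=2nr,\qquad\mathfrak b:=(h)+\mathfrak m^d .$$

We have $v(\mathfrak b)=rA(v)$ and $\operatorname{lct}(\mathfrak b)\ge\operatorname{lct}(h)=1/r$. Hence $v$ computes $\operatorname{lct}(\mathfrak b)$.

Let $K_0\subseteq K$ be the algebraic closure of the field generated over $\mathbb C$ by the coefficients of $h$ in degrees $<d$. Its transcendence degree is at most $C_n(d)$. The ideal $\mathfrak b$ is defined over $K_0$ and has a log resolution over $K_0$. By (c), the variety $Y$, the divisor $E$ and the coordinates $y_j$ of section 2.1 can be chosen over $K_0$.

For $\partial\in\operatorname{Der}_{K_0}(K)$, the extension of $\partial$ which kills the $x_i$ then kills the $y_j$. It therefore equals $\widetilde\partial$, and $v(\partial f)\ge1$. These elements $\partial f$ form a subspace $T_0\subseteq\mathcal P_k\otimes K$ of dimension at least $\dim Z-C_n(d)$.

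Let $V_0$ be the span of the monomials with $\langle w,u\rangle<1$. By Lemma 2.1 (3), $T_0\cap V_0=0$. By (2-3), $(k+1)w_1\ge1-w_n+2w_1\ge1$, so that $V_0\subseteq\mathcal P_k\otimes K$. Thus

$$\operatorname{codim}Z\ge N_a(m')-C_n(d)\ge L(m)-C_n(d).$$

## 3 Application to generic families

### 3.1 From complex jets to real phases

**Lemma 3.1:** Let $m>n$. If $\operatorname{codim}Z_k(m)>l+n+1$ for all $k$, then $\beta_l(n)<n/2-n/m$.

Proof: We use two theorems of Tougeron ([Tou]). First, the codimension of the algebraic set $\Sigma_k:=(\mathcal P_k\cap\mathfrak m^2)\setminus S_k$ tends to infinity with $k$. Second, a smooth germ with Milnor number $\mu<\infty$ is right equivalent to its Taylor polynomial of any degree $\ge\mu+1$.

Fix $k$ with $\operatorname{codim}\Sigma_k>l+n+1$. The real points of $\Sigma_k\cup Z_k(m)$ form a semialgebraic set. Its codimension in the space of real polynomials of degree $\le k$ without constant term exceeds $l+n$. By Thom's transversality theorem, for $F$ in a residual set, the Taylor polynomial $p$ of degree $k$ of

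$$x\mapsto F(x_0+x,y)-F(x_0,y)$$

avoids this set for all $(x_0,y)$.

If $x_0$ is a critical point, then $p\in S_k\setminus Z_k(m)$ and the germ is right equivalent to $p$. By 0.2 (ii),

$$\alpha(F(\cdot,y),x_0)\ge\operatorname{lct}(p)>n/m .$$

By 0.2 (i), $\operatorname{lct}$ has only finitely many values on $S_k$. So the strict inequality passes to $\beta_l(n)$.

### 3.2 Integer values of $m$

For an integer $m$ we put $l_m:=\binom{m+n-1}{n}-n-1$.

**Theorem 3.2:** Let $m\ge35n$ be an integer. Then

$$\beta_{l_m}(n)=\frac n2-\frac nm,\qquad\beta_l(n)<\frac n2-\frac nm\quad\text{for }l<l_m .$$

As $l\to\infty$,

$$\beta_l(n)=\frac n2-\frac n{(n!\,l)^{1/n}}+O(l^{-2/n}).$$

Proof: Since $L(m)\le C_n(m)=l_m+n+1$, Prop. 1.2 gives $\beta_l(n)\ge n/2-n/m$ for $l\ge l_m$. For $l<l_m$ the strict inequality follows from Cor. 2.3 and Lemma 3.1.

For every real $\widetilde m>m$ we have $C_n(\widetilde m)>l_m+n+1$. The same two results give $\beta_{l_m}(n)<n/2-n/\widetilde m$, and we let $\widetilde m$ tend to $m$.

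Finally, if $l_m\le l<l_{m+1}$, we have shown

$$\frac n{m+1}<\frac n2-\beta_l(n)\le\frac nm ,$$

and in this range $(n!\,l)^{1/n}=m+O(1)$.

**Remark 3.3:** In a generic family with $l_m$ parameters, the index $n/2-n/m$ is attained only at points of multiplicity $m$.

Proof: If $\delta>0$ in (2-2), then $\operatorname{codim}Z>C_n(m)$ by Prop. 2.2 and Prop. A.1.5. If $\delta=0$, then $w_n\le1/m$, and repeated use of Lemma 2.1 (2) gives $1=v(f)\le w_n\operatorname{mult}(f)$. So the elements of $Z_k(m)$ of multiplicity $<m$ form a set of codimension $>l_m+n+1$. The same is true of the polynomials of multiplicity $>m$. A generic family avoids both sets, as in Lemma 3.1.

### 3.3 Real values of $m$

**Theorem 3.4:** There is a constant $B=B(n)$ such that for all real $m>n$

$$L(m)-B\le\Lambda(m)+n+1\le L(m).$$

As $m\to\infty$ through real values,

$$\Lambda(m)=C_n(m)+\big(\Psi_n(m)+o(1)\big)\frac{m^{n-1}}{(n-1)!}.$$

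Proof: The upper bound is Prop. 1.2. The lower bound follows from Prop. 2.4 and Lemma 3.1. The expansion then follows from Prop. A.2.2.

**Corollary 3.5:** For all sufficiently large integers $m$,

$$\beta_l(n)=\frac n2-\frac nm\qquad\text{for }l_m\le l\le l_m+\tfrac16(l_{m+1}-l_m).$$

Proof: We have $l_{m+1}-l_m\sim m^{n-1}/(n-1)!$. By Th. 3.4, uniformly for $0<\vartheta<1$,

$$\Lambda(m+\vartheta)=l_m+\big(\vartheta+\Psi_n(\vartheta)+o(1)\big)(l_{m+1}-l_m).$$

By Lemma A.2.1, $\vartheta+\Psi_n(\vartheta)\ge0.17>1/6$. So in the stated range $\beta_l(n)<n/2-n/(m+\vartheta)$ for all such $\vartheta$. The reverse bound $\beta_l(n)\ge n/2-n/m$ is Prop. 1.2.

On each of these intervals $(n!\,l)^{1/n}$ increases by $1/6+o(1)$ while $\beta_l(n)$ stays constant. Hence the error term in (0-2) is optimal, and it is not of the form $(c+o(1))\,l^{-2/n}$ for any constant $c$.

**Appendix 1: Lattice points in a simplex**

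Polynomial bounds for $N_a(\lambda)$ go back to D.H. Lehmer [Leh]. We need bounds which record the gain caused by unequal weights.

Let $0<a_1\le\dots\le a_n$, $|a|=n$, and $\lambda>0$. We write

$$a':=(a_2,\dots,a_n),\quad s:=a_n-1,\quad t:=1-a_1,\quad\delta:=s+t,\quad\rho:=\delta/a_1 .$$

Then $s,t\ge0$, $\delta<n$ and $1-\delta\le a_1\le1$. For $b\in\mathbb R_{>0}^{n-1}$ let

$$R_b(\lambda):=\sum_{u\in\mathbb N^{n-1}}(\lambda-\langle b,u\rangle)_+ .$$

We denote the fractional part of $x$ by $\{x\}$. Summation over $u_1$ gives

(A-1) $$N_a(\lambda)=\frac{R_{a'}(\lambda)}{a_1}+G,\qquad G:=\sum_{\langle a',u'\rangle<\lambda}\Big\{\frac{\langle a',u'\rangle-\lambda}{a_1}\Big\}\ge0 .$$

**Lemma A.1.1:**

(1) If $\gamma$ is the arithmetic mean of the $b_i$, then $R_b(\lambda)\ge\dfrac\lambda{n!}\prod_{j=1}^{n-1}\Big(\dfrac\lambda\gamma+j\Big)$.

(2) For each $i$, $b_iR_b(\lambda)$ is a non-decreasing function of $b_i$.

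Proof: (1): $R_b(\lambda)$ is convex and symmetric in $b$. Hence $R_b(\lambda)\ge\gamma R_{(1,\dots,1)}(\lambda/\gamma)$. The function $R_{(1,\dots,1)}$ agrees with $C_n$ on $\mathbb N$ and is linear between consecutive integers. As $C_n$ is convex on $[0,\infty)$, we get $R_b(\lambda)\ge\gamma C_n(\lambda/\gamma)$, which is the claim.

(2): It suffices to consider $q\mapsto q\sum_{j\ge0}(y-jq)_+$ for $y>0$. This function is continuous. Where $J:=\lfloor y/q\rfloor$ is locally constant, its derivative is $(J+1)(y-Jq)\ge0$.

**Lemma A.1.2:** $R_{a'}(\lambda)\ge a_1C_n(\lambda)$ and $N_{a'}(\lambda)\ge a_1C_{n-1}(\lambda)$.

Proof: The mean of $a'$ is $\gamma=1+t/(n-1)\ge1$, and $\gamma^{1-n}\ge e^{-t}\ge a_1$. Since $\lambda/\gamma+j\ge(\lambda+j)/\gamma$, the first inequality follows from A.1.1 (1).

By (A-1) we conclude $N_a(\lambda)\ge C_n(\lambda)$. This holds for weights of mean 1 in any number of variables, the case of one variable being trivial. Applied to $a'/\gamma$, it gives

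$$N_{a'}(\lambda)\ge C_{n-1}(\lambda/\gamma)\ge\gamma^{1-n}C_{n-1}(\lambda)\ge a_1C_{n-1}(\lambda).$$

**Lemma A.1.3:** Let $k\ge2$ be an integer with $k\rho\le1$, and let $\lambda>(k-1)a_n$. Then

$$N_a(\lambda)\ge C_n(\lambda)+\frac{k-1}2\,\delta\,C_{n-1}\big(\lambda-(k-1)a_n\big).$$

Proof: In the sum $G$ fix $u_2,\dots,u_{n-1}$, and let $0,\dots,p-1$ be the values of $u_n$ which occur. Since $a_n/a_1=1+\rho$, the terms have the form $\{\phi+u_n\rho\}$ with a constant $\phi$.

For $1\le j\le k-1$ we have $\rho\le j\rho\le1-\rho$. So any $k$ consecutive terms have mutual distances $\ge\rho$, and their sum is at least $\rho k(k-1)/2$. There are $\lfloor p/k\rfloor\ge(p-k+1)_+/k$ disjoint blocks of $k$ consecutive terms.

The sum of the numbers $(p-k+1)_+$ over $u_2,\dots,u_{n-1}$ counts the $u'$ with $u_n\ge k-1$ and $\langle a',u'\rangle<\lambda$. Hence

$$G\ge\frac{k-1}2\,\rho\,N_{a'}\big(\lambda-(k-1)a_n\big).$$

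Now apply A.1.2 to both terms of (A-1).

Put $\psi(x):=x-\ln(1+x)$.

**Lemma A.1.4:** $\ln\dfrac{N_a(\lambda)}{C_n(\lambda)}\ge2\psi(\delta/2)-\dfrac{n\delta}{2\lambda}$.

Proof: Let $b:=(a_2,\dots,a_{n-1},1)$. Its mean is $\gamma=1-(s-t)/(n-1)$. By (A-1) and A.1.1,

$$N_a(\lambda)\ge\frac{R_b(\lambda)}{a_1a_n}\ge\frac{C_n(\lambda)}{a_1a_n}\,e^{H(\gamma)-H(1)},\qquad H(\gamma):=\sum_{j=1}^{n-1}\ln\Big(\frac\lambda\gamma+j\Big).$$

The function $H$ is convex, and $H'(1)=-(n-1)(1-\eta)$ with

$$0\le\eta=\frac1{n-1}\sum_{j=1}^{n-1}\frac j{\lambda+j}\le\frac n{2\lambda}.$$

Thus $H(\gamma)-H(1)\ge(1-\eta)(s-t)\ge s-t-n\delta/(2\lambda)$, and

$$\ln\frac{N_a(\lambda)}{C_n(\lambda)}\ge\psi(s)+\psi(-t)-\frac{n\delta}{2\lambda}.$$

Finally $\psi(-t)\ge\psi(t)$, and $\psi$ is convex.

**Proposition A.1.5:** Let $m\ge35n$ be real. Then $N_a(m-\delta)\ge C_n(m)$, with strict inequality if $\delta>0$. If $a_n>\frac54a_1$, then $N_a(m-\delta)\ge(1+10^{-4})\,C_n(m)$.

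Proof: Put $\lambda:=m-\delta>34n$.

First suppose $a_n>\frac54a_1$, that is, $\rho>1/4$. Then $\delta>1/5$. Since $\psi(x)/x$ increases and $\psi(x)\ge x^2/2-x^3/3$ for $x\geq 0$, evaluation at $x=1/10$ gives $2\psi(\delta/2)\ge7\delta/150$. Moreover $\ln(C_n(m)/C_n(\lambda))\le n\delta/\lambda$. By A.1.4,

$$\ln\frac{N_a(\lambda)}{C_n(m)}\ge\delta\Big(\frac7{150}-\frac3{68}\Big)>10^{-4}.$$

Now suppose $\rho\le1/4$. Then $\delta\le1/4$ and $a_n\le5/4$. With $k=4$, A.1.3 gives

$$N_a(\lambda)\ge C_n(m-\delta)+\tfrac32\,\delta\,C_{n-1}(m-4).$$

By convexity,

$$C_n(m)-C_n(m-\delta)\le\delta\,C_n'(m)\le\delta\,\frac nm\,C_n(m)=\delta\,C_{n-1}(m+1).$$

The assertion follows, because

$$\frac{C_{n-1}(m+1)}{C_{n-1}(m-4)}\le\exp\frac{5(n-1)}{m-4}\le e^{1/7}<\frac32 .$$

**Appendix 2: The periodic term**

Let $z\in\mathbb R^n$ with $\sum z_i=0$, and put $\|z\|:=\max|z_i|$. We regard $X:=\langle z,x\rangle$ as a random variable on $(\Delta,\sigma)$. It has mean zero, so that

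$$\Psi(m,z)=\int_\Delta\{-m-X\}\,d\sigma .$$

In particular $\Psi_n\ge0$ and $\Psi_n(0)=0$.

For $z\ne0$, $X$ has a log-concave density $p$ by Brunn's theorem. Let $M:=\sup p$. The standard deviation of $X$ is

$$D=\Big(\frac{\sum z_i^2}{n(n+1)}\Big)^{1/2}\ge\frac{\|z\|}{n+1}.$$

As for every log-concave density with mean zero ([LV, lemmas 5.4, 5.5]), we have

(A-2) $$\sigma(X>0)\ge1/e,\qquad MD\le1 .$$

**Lemma A.2.1:**

(1) For $z\ne0$, $\ |\Psi(m,z)-\frac12|\le\dfrac M8\le\dfrac{n+1}{8\|z\|}$. Hence $\Psi_n\le1/2$.

(2) $\vartheta+\Psi_n(\vartheta)\ge0.17$ for $0<\vartheta<1$.

(3) $\vartheta+\Psi_2(\vartheta)=\min\{1,\ 1/(2-2\vartheta)\}$ for $0<\vartheta<1$.

Proof: Let $\omega(x):=\{x\}(1-\{x\})/2\in[0,1/8]$. Almost everywhere $\{-x\}=\frac12+\omega'(x)$.

(1): We have

$$\Psi(m,z)-\frac12=\int_0^M\Big(\int_{\{p>h\}}\omega'(m+x)\,dx\Big)dh .$$

Each set $\{p>h\}$ is an interval, so the inner integral has absolute value $\le1/8$.

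(2): For $z=0$ we have $\vartheta+\Psi(\vartheta,z)=1$. For $z\ne0$,

$$\vartheta+\Psi(\vartheta,z)=\int\lceil\vartheta+X\rceil\,d\sigma\ge\Psi(0,z).$$

If $M\le2.6$, this is $\ge0.175$ by (1). If $M>2.6$, we use $\{-x\}\ge1-x$ for $x>0$, together with $\int X_+\,d\sigma\le D/2$. By (A-2),

$$\Psi(0,z)\ge\frac1e-\frac1{2M}>0.17 .$$

(3): Here $X$ is uniform on $[-y,y]$, $y=\|z\|$. Thus $\Psi(\vartheta,z)=\frac12+g(y)/(2y)$ with $g(y):=\omega(\vartheta+y)-\omega(\vartheta-y)$, and $z=0$ gives the limit for $y\to0$.

The function $g$ is continuous and piecewise linear with $g(0)=0$. Its break points are $y\equiv\pm\vartheta \bmod 1$, where it has the values $\pm\omega(2\vartheta)$. The quotient $g(y)/y$ is constant up to the first break point and monotone between consecutive ones. So its minimum is attained at $y=1-\vartheta$. This gives $\Psi_2(\vartheta)=\frac12-\omega(2\vartheta)/(2-2\vartheta)$, which is the stated formula.

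**Proposition A.2.2:** As $m\to\infty$ through real values,

$$L(m)=C_n(m)+\big(\Psi_n(m)+o(1)\big)\frac{m^{n-1}}{(n-1)!}.$$

Proof: Write $a_i=1-z_i/m$ and

$$q:=\frac{m^{n-1}}{(n-1)!},\qquad Q(m,z):=\frac{N_a(m)-C_n(m)}q .$$

We use the notation of appendix 1. Fix $R\ge4$, and let $m$ be large in terms of $R$. There are three ranges.

(a) *$\|z\|\le R$.* A point $u\in\mathbb N^n$ with $|u|=k>0$ is counted by $N_a(m)$ if and only if

$$X(u/k)>(k-m)\,m/k .$$

This holds for all such $u$ if $k\le m-R-1$, and for none if $k\ge m+R+1$. For the remaining $k$ we count the lattice points in a convex subset of $k\Delta$. Uniformly in $z$, their number is

$$q\,\sigma\big(X>(k-m)m/k\big)+O_R(m^{n-2}).$$

Here we may replace $(k-m)m/k$ by $k-m$. Indeed, the measure changes only if $z\ne0$ and $|k-m|\le2\|z\|$. In that case it changes by at most $M\|z\|\cdot O_R(1/m)=O_R(1/m)$.

Put $k_0:=\lfloor m-R\rfloor$. Summation over $k$ gives

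$$N_a(m)=C_n(k_0)+q\Big(\int\lceil m+X\rceil\,d\sigma-k_0\Big)+O_R(m^{n-2}).$$

Since $C_n(m)=C_n(k_0)+q(m-k_0)+O_R(m^{n-2})$, we obtain

$$Q(m,z)=\Psi(m,z)+O_R(1/m).$$

(b) *$\|z\|>R$ and $\rho\le1/R$.* Then $\rho\ge\delta>R/m$. For $k:=\lfloor1/\rho\rfloor$ we have

$$(k-1)a_n\le\Big(\frac1\rho-1\Big)(1+\rho)\le\frac mR,\qquad(k-1)\delta\ge(1-2\rho)(1-\rho)\ge1-\frac3R .$$

By A.1.3,

$$Q(m,z)\ge\frac12\Big(1-\frac3R\Big)\Big(1-\frac1R\Big)^{n-1}\ge\Psi_n(m)-O(1/R).$$

(c) *$\rho>1/R$.* Then $\delta>1/(R+1)$. By A.1.4, $Q(m,z)\to\infty$ as $m\to\infty$, uniformly in this range.

Finally, by A.2.1 (1), restricting the infimum which defines $\Psi_n(m)$ to $\|z\|\le R$ changes it by $O(1/R)$. Altogether

$$\Big|\min_zQ(m,z)-\Psi_n(m)\Big|\le O(1/R)+O_R(1/m).$$

We let first $m$ and then $R$ tend to infinity.

**References**

[Ar 1] V.I. Arnold, Remarks on the stationary phase method and Coxeter numbers, Russian Math. Surveys 28:5 (1973), 19–48.

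[Ar 2] V.I. Arnold, Critical points of smooth functions, Proc. ICM Vancouver 1974, vol. 1, 19–39.

[Ar 3] V.I. Arnold, Arnold's Problems, Springer and PHASIS, 2004.

[AGV] V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko, Singularities of Differentiable Maps, vol. II, Birkhäuser, 1988.

[Bir] C. Birkar, Anti-pluricanonical systems on Fano varieties, Ann. of Math. 190 (2019), 345–463.

[dFEM] T. de Fernex, L. Ein, M. Mustață, Multiplicities and log canonical threshold, J. Algebraic Geom. 13 (2004), 603–615.

[ELSV] L. Ein, R. Lazarsfeld, K.E. Smith, D. Varolin, Jumping coefficients of multiplier ideals, Duke Math. J. 123 (2004), 469–506.

[Laz] R. Lazarsfeld, Positivity in Algebraic Geometry II, Springer, 2004.

[Leh] D.H. Lehmer, The lattice points of an $n$-dimensional tetrahedron, Duke Math. J. 7 (1940), 341–353.

[LV] L. Lovász, S. Vempala, The geometry of logconcave functions and sampling algorithms, Random Structures Algorithms 30 (2007), 307–358.

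[LX] C. Li, C. Xu, Stability of valuations and Kollár components, J. Eur. Math. Soc. 22 (2020), 2573–2627.

[Tou] J.-C. Tougeron, Idéaux de fonctions différentiables, Springer, 1972.

[Va 1] A.N. Varchenko, Newton polyhedra and estimation of oscillating integrals, Funct. Anal. Appl. 10 (1976), 175–196.

[Va 2] A.N. Varchenko, A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure, Moscow Univ. Math. Bull. 37:6 (1982), 30–33.

[Xu] C. Xu, A minimizing valuation is quasi-monomial, Ann. of Math. 191 (2020), 1003–1030.
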